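# The Complexity of Data-Oblivious Stream Productivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Grabmayer and Hendriks proved that data-oblivious productivity is decidable for flat stream specifications. They gave no complexity bound, and for their larger class of friendly nesting specifications they obtained only a sufficient condition. We show that data-oblivious productivity is decidable, and coNP-complete, for all friendly nesting specifications. Hardness holds already for pure specifications. We also settle the dual problem: data-oblivious non-productivity is $\Sigma^0_1$-complete for flat specifications, and it is decidable for those in which no stream function duplicates an argument.

## 1 Introduction

A recursive definition of a stream is productive if each of its elements can eventually be computed. This property is undecidable, so automatic methods usually forget the values of the elements and only count them. Endrullis, Grabmayer and Hendriks [5] made this precise by letting an opponent change all data before each rewrite step. A specification is *data-obliviously (d-o) productive* if it produces infinitely many elements against every opponent. It is *d-o non-productive* if one finite bound on its production holds for all opponents.

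Their main theorem decides d-o productivity for *flat* specifications, whose function rules contain no nested calls. As a consequence, it decides productivity for the subclass of *pure* specifications. For their largest class, the *friendly nesting* specifications, their algorithm answers either "productive" or "don't know". Consider

$$\mathsf{dup}(x:\sigma)\to x:x:\mathsf{dup}(\sigma),\qquad \mathsf{half}(x:y:\sigma)\to x:\mathsf{half}(\sigma),\qquad \mathsf f(x:\sigma)\to x:\mathsf{dup}(\mathsf f(\sigma)).$$

From $n$ elements $\mathsf f$ produces $2^n-1$. Hence $\mathsf A\to 0:0:\mathsf{half}(\mathsf f(\mathsf A))$ is productive, whereas $\mathsf B\to 0:\mathsf{half}(\mathsf f(\mathsf B))$ stops after one element. The algorithm of [5] estimates $\mathsf f$ by the identity and answers "don't know" in both cases.

The example shows two obstacles to an exact analysis. Production functions need no longer be periodically increasing, which is the property on which [5] rests. Moreover, nested applications of $\mathsf f$ give finite productions of non-elementary size, which an efficient algorithm cannot write down.

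Our results are as follows.

1. D-o productivity of friendly nesting specifications is decidable. It is coNP-complete for pure, for flat and for friendly nesting specifications (Thm. 6.1).
2. Productivity itself is coNP-complete for pure specifications, and for their extension by friendly nesting (Thm. 6.1).
3. D-o non-productivity, which [5] leaves unresolved, is $\Sigma^0_1$-complete for flat and for friendly nesting specifications. It is decidable for flat specifications without duplication (Thms. 7.1 and 7.2).

The main step is Lemma 4.7. In an optimal play of the opponent, every call either adds a fixed amount to its argument or multiplies it by a factor bounded away from 1. An exchange argument shows that the logarithm of this factor bounds the branching of the play. Very long plays can therefore be described by short integer programs.

**Related work.** Decidability for a first pure format is due to [7]. Once data may depend on streams, productivity is $\Pi^0_2$-complete even for very simple specifications [6]. Termination techniques give data-aware sufficient conditions [16].

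The grammars of Sec. 4 are relatives of the grammar-controlled vector addition systems of Leroux, Sutre and Totzke [11], who also analyse derivation trees annotated with counter values. Adding resets to that model makes coverability undecidable [13].

Our lower bound is the easy half of Thm. 6.1, and hardness of this kind is familiar from monotone integer inequalities [9, 3]. See also the recent work on liveness of ring Petri nets [2]. Other borrowed techniques are credited where they are used.

**Overview.** Sec. 2 recalls the formats, and Sec. 3 describes the d-o bounds as least fixed points. Sec. 4 develops a calculus of production grammars, into which Sec. 5 translates specifications. The main theorems follow in Secs. 6 and 7.

## 2 Stream Specifications

We use the setting of [5]. A *stream specification* $\mathcal T$ is a finite orthogonal constructor rewrite system with sorts for streams and data, subject to the following conditions.

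- The only stream constructor is ":".
- Data symbols take only data arguments, the data rules terminate, and there is a closed data constructor term.
- The system is *exhaustive*: a defined symbol applied to closed, possibly infinite, constructor terms is a redex.

Defined stream symbols without stream arguments are *constants*, and the others are *functions*. A nullary constant $M_0$ is the *root*. Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. The *production* $\mathrm{prod}(\mathcal T)\in\overline{\mathbb N}$ is the supremum of all $n$ with $M_0\to^* u_1:\dots:u_n:t$. The specification is *productive* if this is $\infty$.

The *abstraction* of a term replaces its maximal data subterms by a pebble $\bullet$. We suppress data arguments in abstract terms. A rule $\rho$ for a stream symbol $f$ then has the form

$$f(\bullet^{c_{\rho,1}}:\sigma_1,\dots,\bullet^{c_{\rho,k}}:\sigma_k)\to r_\rho .$$

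It *consumes* $c_{\rho,i}$ elements from argument $i$ and *produces* the leading pebbles of $r_\rho$. It *depends on* the rules of the functions that occur in $r_\rho$.

**Definition 2.1 ([5]).** A rule is *nesting* if its right-hand side has a defined stream symbol below another one. A rule is *friendly* if it, and every rule on which it transitively depends, consumes at most one element per argument and produces at least one. A specification is

- *flat* if no function rule is nesting;
- *friendly nesting* if every function rule is non-nesting or friendly.

We call a specification *uniform* if all rules of any one stream symbol have the same abstraction. It is *pure* if it is flat and uniform. A function is *friendly* if all its rules are. Thus a friendly rule calls only friendly functions.

Our algorithms read only the abstracted stream rules, whose size is the number of symbol occurrences. The input is assumed to be a stream specification. We write $n\wedge m$ for $\min(n,m)$ and put $\min\emptyset=\infty$.

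## 3 Data-Oblivious Analysis

An *opponent* $\mathcal G$ maps every abstract term to a term obtained by filling its data positions with closed constructor terms. A $\mathcal G$-step leads from $s$ to the abstraction of a one-step reduct of $\mathcal G(s)$. Let $\mathrm{low}(\mathcal T)$ and $\mathrm{up}(\mathcal T)$ be the infimum and the supremum, over all $\mathcal G$, of the production of $M_0$ under $\mathcal G$-steps. Then $\mathcal T$ is *d-o productive* if $\mathrm{low}(\mathcal T)=\infty$, and *d-o non-productive* if $\mathrm{up}(\mathcal T)<\infty$. By [5, Sec. 3],

$$\mathrm{low}(\mathcal T)\le\mathrm{prod}(\mathcal T)\le\mathrm{up}(\mathcal T).$$

Interpret a stream symbol of stream arity $k$ as a continuous monotone function $\overline{\mathbb N}^k\to\overline{\mathbb N}$, and the prefixing of a pebble as the successor. Write $[t]$ for the resulting interpretation of a term $t$. For a rule $\rho$ of $f$ put

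$$f_\rho(\vec n)=\begin{cases}[r_\rho](\vec n-\vec c_\rho)&\text{if }\vec n\ge\vec c_\rho,\\0&\text{otherwise.}\end{cases}$$

The *min-equations* are $f=\min_\rho f_\rho$, and the *max-equations* are $f=\max_\rho f_\rho$. Both systems are continuous, so their least solutions are the limits of their Kleene iterates from 0.

**Lemma 3.1.** *The value of $M_0$ in the least solution is $\mathrm{low}(\mathcal T)$ for the min-equations and $\mathrm{up}(\mathcal T)$ for the max-equations.*

*Proof.* A closed term with $m$ leading pebbles has value at least $m$. Under the max-equations no step increases the value. Hence $\mathrm{up}(\mathcal T)\le[M_0]$.

For the min-equations we define an opponent. At each occurrence $f(s_1,\dots,s_k)$, choose a rule $\rho$ minimising $f_\rho([s_1],\dots,[s_k])$. Fill the data arguments of $f$, and the leading pebbles of the $s_i$ as far as they are present, according to the pattern of $\rho$. Different occurrences concern disjoint data positions. No other rule can match at this occurrence, since its left-hand side would overlap that of $\rho$. So every step preserves the value, and $\mathrm{low}(\mathcal T)\le[M_0]$.

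Conversely, fix any opponent, and let $[\cdot]_j$ be the $j$-th Kleene iterate of the min-equations. Substitute, for the variables of a term $t$, closed terms with at least $n_1,n_2,\ldots$ leading pebbles. We claim that for each finite $m\le[t]_j(\vec n)$ the result can be rewritten, in any context, to a term with $m$ leading pebbles.

We use induction on $j$ and then on $t$. The only non-trivial case is $t=f(t_1,\dots,t_k)$ with $m>0$, so that $j>0$. By continuity there are finite $m_i\le[t_i]_j(\vec n)$ with $m\le[f]_j(\vec m)$. Rewrite the arguments until they have $m_i$ leading pebbles. As $m>0$, every rule $\rho$ of $f$ satisfies $\vec m\ge\vec c_\rho$ and $m\le[r_\rho]_{j-1}(\vec m-\vec c_\rho)$. By exhaustiveness one of them applies, whatever the opponent does. Contract it and use the claim for $j-1$. This gives $\mathrm{low}(\mathcal T)\ge[M_0]$.

For the max-equations the same induction, with a maximising rule, yields a reduction by abstract rules to $m$ leading pebbles, for each finite $m\le[M_0]$. A shortest such reduction repeats no term, so one opponent realises all its steps. ∎

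In particular, $\mathrm{low}=\mathrm{prod}=\mathrm{up}$ for uniform specifications.

**Remark 3.2.** By Bekić's principle, a least solution may be computed first for the functions, with the values of the constants as parameters, and then for the constants. We may therefore give every function one extra argument per constant. This argument is passed on, is never consumed, and replaces that constant in the function rules. The transformation is polynomial and preserves the formats. From now on, function rules contain no constants.

## 4 Production Grammars

### 4.1 Shifts and Stretches

**Definition 4.1.** A *production grammar* $G$ consists of a finite nonempty set $V$ of symbols and, for each $X\in V$, a finite set $R_X$ of words over $V\cup\{\mathsf s\}$. The letter $\mathsf s$ denotes the successor. A word denotes the composition of its letters, **the leftmost letter being applied first**. The equations of $G$ are

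$$X(0)=0,\qquad X(n+1)=1+\min_{w\in R_X}w(n)\quad(n\in\overline{\mathbb N}).$$

Throughout this section $N=|V|$ and $K=24N^2$, and $L\ge2$ bounds the lengths of the words.

**Lemma 4.2.** *The equations have a unique solution. It is monotone and satisfies $X(n)\ge n$. The numbers $X(n)\wedge m$ for $n\le m$ are computable in time polynomial in $|G|+m$.*

*Proof.* Induction on $m$ shows that every solution satisfies $X(n)\ge n\wedge m$, and hence $X(n)\ge n$. For functions with this property, $X(n)\wedge m=X(n\wedge m)\wedge m$. So if two families of such functions agree after truncation at $m$, applying the equations makes them agree after truncation at $m+1$. This gives uniqueness. It also shows that iteration from the identity functions converges to a solution, and that $m$ rounds determine its truncation at $m$. All iterates are monotone. ∎

Extend $a\in\overline{\mathbb N}^V$ additively to words, with $a(\mathsf s)=1$, and put $\Phi(a)(X)=\min_{w\in R_X}a(w)$. The *surplus* $\kappa$ is the least fixed point of $\Phi$.

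**Lemma 4.3.** *Finite values of $\kappa$ are at most $L^N$. For all $n\in\mathbb N$,*

$$n+\bigl(\kappa(X)\wedge\lfloor n/N\rfloor\bigr)\le X(n)\le n+\kappa(X).$$

*Proof.* Let $v>1$ be a finite value of $\kappa$, and let $u$ be the largest of 1 and the values of $\kappa$ below $v$. Suppose $v>Lu$. Then each symbol of surplus $v$ has a word with one letter of surplus $v$ and all other letters of surplus 0. Replacing the value $v$ by 0 gives a smaller pre-fixed point of $\Phi$, which is impossible. So $v\le Lu$, and the first claim follows.

The upper bound on $X(n)$ holds for the identity functions and is preserved by the iteration in Lemma 4.2.

For the lower bound let $a_t=\Phi^t(0)$. Induction on $t$ gives $X(n)\ge n+a_t(X)$ for $n\ge t$, because in evaluating $w(n-1)$ every letter receives an argument of at least $n-1$. The sequence $a_t\wedge j$ increases in $\{0,\dots,j\}^V$, and each of its terms determines the next. So it reaches its limit $\kappa\wedge j$ within $Nj$ steps. Take $j=\lfloor n/N\rfloor$. ∎

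A *call* is a pair $(X,n)$ with $n\in\mathbb N$ whose *value* $X(n)$ is finite. For each call with $n\ge1$, fix a word $y_1\cdots y_r\in R_X$ attaining the minimum, and put $p_0=n-1$ and $p_i=y_i(p_{i-1})$. The *children* of the call are the pairs $(y_i,p_{i-1})$ with $y_i\in V$. They are calls with argument at least $n-1$ and value less than $X(n)$.

A call is a *shift* if $X(n)=n+\kappa(X)$, and a *stretch* otherwise. By Lemma 4.3, a stretch satisfies

$$X(n)\ge n+\lfloor n/N\rfloor. \tag{1}$$

A stretch with $n\ge1$ has a stretch among its children. Otherwise its word $w$ would give $X(n)=n+\kappa(w)\ge n+\kappa(X)$.

The *shift graph* has vertex set $V$. For each factorisation $uYv\in R_X$ with $\kappa(u),\kappa(v)<\infty$, it has an edge from $X$ to $Y$ with *descent* $d=1-\kappa(u)\le1$ and *output* $o=1+\kappa(v)\ge1$. Both quantities add up along paths. Put $X(n)=0$ for negative $n$. By Lemma 4.3, every edge, and hence every path $\pi$ from $X$ to $Y$, satisfies

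$$X(n)\le o(\pi)+Y(n-d(\pi))\qquad\text{for all }n\in\mathbb Z. \tag{2}$$

### 4.2 Finiteness

A function is *total* if it maps $\mathbb N$ into $\mathbb N$.

**Lemma 4.4.** *If $X(K)<\infty$, then $X$ is total. Totality of $X$, and finiteness of $X(n)$ for $n$ in binary, are decidable in polynomial time.*

*Proof.* Suppose the first claim fails. Choose a non-total $X$ for which $X(K)$ is finite and minimal. By monotonicity we have:

$(*)$ If $n\ge K$ and $Y(n)<X(K)$, then $Y$ is total.

A call of a non-total symbol with positive argument has a child with a non-total symbol. Following such children gives calls $(X_0,n_0)=(X,K),(X_1,n_1),\dots$, ending with argument 0. The arguments drop by at most 1 in each step, and $n_i<K$ for $i\ge1$ by $(*)$. Let $l$ be the first index with $n_l=K-N$.

Fix $i<l$, and let $uX_{i+1}v$ be the word of the $i$-th call. By (1), a stretch with argument at least $K-N$ has value at least $K$. The children in $u$ have such arguments, but their values are at most $n_{i+1}<K$. So they are shifts, and $n_i-n_{i+1}=1-\kappa(u)$.

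The child $(X_{i+1},n_{i+1})$ is a stretch, because a non-total symbol has infinite surplus. Its value is therefore at least $K$, and all letters of $v$ are total by $(*)$. Consequently, for every $n\in\mathbb Z$,

$$X_{i+1}\bigl(n-(n_i-n_{i+1})\bigr)<\infty\quad\Longrightarrow\quad X_i(n)<\infty .$$

Among the first visits to the arguments $K,K-1,\dots,K-N$, two have the same symbol $Y$. Chaining the implications between them gives $d>0$ such that $Y(n-d)<\infty$ implies $Y(n)<\infty$ for all $n$. So $Y$ is total, a contradiction.

It remains to compute $F=\{(X,n): 0\le n\le K,\ X(n)<\infty\}$. Let $F'$ be the least set of pairs that contains all $(X,0)$ and is closed under the following rule. Given $n<K$ and $y_1\cdots y_r\in R_X$, put $p_0=n$ and $p_i=y_i(p_{i-1})\wedge K$. If all $(y_i,p_{i-1})$ with $y_i\in V$ belong to $F'$, then so does $(X,n+1)$.

The first claim gives $F'\subseteq F$, and induction on the value gives $F\subseteq F'$. By Lemma 4.2, $F'$ is computable in polynomial time. ∎

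### 4.3 Short Descriptions of Calls

We first show that the ratio of value to argument cannot grow much along a chain without branching.

**Lemma 4.5.** *Let $(X_0,n_0),\dots,(X_l,n_l)$ be calls with $n_0\ge1$, where each call after the first is the only stretch child of its predecessor. Then*

$$\frac{X_l(n_l)}{n_l+2N}\le\frac{X_0(n_0)}{n_0}.$$

*Proof.* Write $v_i=X_i(n_i)$. All other children are shifts, so the calls follow a path $\pi$ in the shift graph. Its suffix $\pi_j$ starting at position $j$ has $d(\pi_j)=n_j-n_l$ and $o(\pi_j)=v_j-v_l$. Every path decomposes into simple cycles and a path with fewer than $N$ edges.

If no simple cycle formed from edges of $\pi$ has positive descent, then $n_0\le n_l+N$. The claim then follows from $v_l\le v_0$.

Otherwise choose such a cycle $\gamma$ with $d(\gamma)>0$ and with $\lambda=o(\gamma)/d(\gamma)$ minimal. The decomposition gives

$$v_j-v_l\ge\lambda\,(n_j-n_l-N)\qquad(0\le j\le l). \tag{3}$$

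Some $X_j$ lies on $\gamma$. Apply (2) to $\lceil n_j/d(\gamma)\rceil$ rounds of $\gamma$. As $d(\gamma)\le N$, this gives $v_j\le\lambda(n_j+N)$. Together with (3) we obtain $v_l\le\lambda(n_l+2N)$. Now use $v_0\ge v_l$ and (3) for $j=0$:

$$v_0\ge v_l+\frac{v_l}{n_l+2N}\max(0,\,n_0-n_l-N)\ge v_l\,\frac{n_0+N}{n_l+2N}.\qquad∎$$

**Definition 4.6.** A *scheme for $X$* is a system of linear constraints over $\mathbb N$, with an input variable $p$ and an output variable $q$, built by the following clauses. Auxiliary variables are fresh.

- **(a)** If $\kappa(X)<\infty$, the constraint $q\ge p+\kappa(X)$ is a scheme.
- **(b)** For numbers $k,v$, the constraints $p\le k$ and $q\ge v$ form a scheme. It *assumes* $X(k)\le v$.
- **(c)** For $y_1\cdots y_r\in R_X$, take $p_0\ge p-1$ and $q\ge1+p_r$. For each $i$, add $p_i\ge p_{i-1}+1$ if $y_i=\mathsf s$, and otherwise a scheme for $y_i$ with input $p_{i-1}$ and output $p_i$.
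- **(d)** Take a symbol $Y$ and a set $E$ of edges of the shift graph which, with $X$ and $Y$, forms a weakly connected graph. Take variables $t_e\ge1$ for $e\in E$, satisfying the flow equations of a path from $X$ to $Y$. Add $p'=p-\sum t_ed(e)$ and $q=q'+\sum t_eo(e)$, and a scheme for $Y$ with input $p'$ and output $q'$.

Clause (d) is the usual encoding of paths by flows, as in [14]. Schemes are *sound*: if the assumptions are true, every solution satisfies $X(p)\le q$. This follows by induction, using Euler's theorem and (2) for clause (d). Coefficients are written in binary.

**Lemma 4.7.** *Let $(X,n)$ be a call with $n\ge K$ and $X(n)\le Rn$. Then $X$ has a scheme of size polynomial in $|G|+\log R$ that has a solution with $p=n$ and $q=X(n)$. All entries of this solution are at most $X(n)$. All assumptions have the form $Y(K)\le v$ with $v=Y(K)\le X(n)$.*

*Proof.* For a shift use (a). Now consider stretches $c=(Y,k)$ with $k\ge K$. Put $\theta(c)=\ln(Y(k)/k)$ and $\delta=1/(8N)$. By (1),

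$$\theta(c)\ge\ln\Bigl(1+\frac1{2N}\Bigr)\ge2\delta. \tag{4}$$

The *segment* of $c$ is obtained by passing to the stretch child for as long as that child is unique and the current argument exceeds $K$. Let $c'=(Y',k')$ be the last call of the segment. Lemma 4.5 gives

$$\theta(c')\le\theta(c)+2N/K. \tag{5}$$

If $k'=K$, we call the segment *terminal*. Otherwise $c'$ has stretch children $c_1,\dots,c_t$ with $t\ge2$. Their arguments are at least $K$, and each of them starts a new segment. In this way $(X,n)$ gives rise to a finite tree of segments.

Consider a non-terminal segment. The ratios $p_i/p_{i-1}$ along the word of $c'$ are at least 1, and their product is $(Y'(k')-1)/(k'-1)$. Hence

$$\sum_i\theta(c_i)\le\theta(c')+\frac1K\le\theta(c)+\frac{3N}K=\theta(c)+\delta .$$

Since $t\ge2$, it follows that

$$\sum_i\bigl(\theta(c_i)-\delta\bigr)\le\theta(c)-\delta. \tag{6}$$

By (4), each summand is at least $\delta$. So the tree has at most $\delta^{-1}\ln R=8N\ln R$ terminal segments, and at most $16N\ln R$ segments in all. By (6), the first call of every segment has $\theta\le\ln R$. By (5), the last call of a terminal segment therefore has value at most $2KR$.

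Describe each segment by (d). Describe its last call by (b) if the segment is terminal. Otherwise use (c), with (a) for the children that are shifts. By Lemma 4.3 and the bound $2KR$, all coefficients have polynomially many bits. The actual arguments, values and edge multiplicities form the required solution. ∎

**Corollary 4.8.** *Given $G$, $X$ and binary numbers $n,m$, the problem whether $X(n)\le m$ is in NP.*

*Proof.* The verifier guesses the surplus, and checks only that the guess $\kappa'$ satisfies $\Phi(\kappa')\le\kappa'$. Then $Y(k)\le k+\kappa'(Y)$ for all $Y$ and $k$, which is all that soundness of schemes requires.

The certificate lists the calls $(Y,k)$ with $k\le K$ and $Y(k)\le m$, together with their values, in increasing order of value. Entries with $k=0$ need no justification. Every other entry is justified by a scheme of type (c) and a solution of it. For children with argument at most $K$ we use (b), and for the others Lemma 4.7 with $R=m$. All assumptions are earlier entries, since their values are smaller.

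If $n\le K$, the call $(X,n)$ is in the list. Otherwise Lemma 4.7 justifies it from the list. ∎

### 4.4 Nets

A *net* over $G$ consists of a base $b\ge2$, a finite set of nodes with a root $z_0$, a *ceiling* $k_z\in\overline{\mathbb N}$ for each node $z$, and edges $(z,g,z')$. Here $g$ is a symbol of $G$, the successor, or $\mathsf{div}(n)=\lfloor n/b\rfloor$. The *value* of the net is $x_{z_0}$ in the least solution of

$$x_z=k_z\wedge\min_{(z,g,z')}g(x_{z'}).$$

We use the fact that a system of linear constraints with integer coefficients that is solvable over $\mathbb N$ has a solution of polynomial bit size [12].

**Proposition 4.9.** *The problem whether a net has finite value is in NP.*

*Proof.* Suppose the value is finite. Starting from the root, follow edges that attain the minimum, until a ceiling attains it or a node repeats. This gives nodes $z_0,\dots,z_r$ with values $x_i=g_i(x_{i+1})$. Either $x_r=k_{z_r}$, in which case we put $p=r$, or $z_r=z_p$ for some $p<r$. All $x_i$ are finite, since $g_i(\infty)=\infty$. As $g_i(n)\ge\lfloor n/b\rfloor$,

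$$x_{i+1}+1\le b\,(x_i+1). \tag{7}$$

We claim that $x_p\le B$ for a bound $B\ge K$ of polynomial bit size. This is clear if $p=r$. Otherwise, applying (7) around the cycle shows that the numbers $x_i+1$ with $i\ge p$ differ by factors of at most $b^r$. If one of these $x_i$ is below $K$, we are done.

If none is, Lemma 4.7 applies with $R=2b^r$ to every grammar edge of the cycle. Take the resulting schemes, with input $y_{i+1}$ and output $y_i$. Add the constraint $y_i\ge y_{i+1}+1$ for successor edges, $by_i+b-1\ge y_{i+1}$ for division edges, and $y_r=y_p$. This system has polynomial size and is solvable, so it has a solution of polynomial bit size. The assumptions of the schemes are true. Hence this solution, extended by $\infty$ to the other nodes, is a pre-fixed point of the net. Thus $x_p\le y_p$, which proves the claim.

Let $q\le p$ be least with $x_q\le B$. By (7), the numbers $x_q,\dots,x_r$ have polynomial bit size. The certificate consists of the path, the indices $p$ and $q$, and numbers $y_q,\dots,y_r$. Using Cor. 4.8 and Lemma 4.4, the verifier checks:

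1. $g_i(y_{i+1})\le y_i$ for $q\le i<r$;
2. $k_{z_r}\le y_r$ if $p=r$, and $y_r=y_p$ otherwise;
3. if $q>0$, then $g_{q-1}(y_q)<\infty$ and $g_0,\dots,g_{q-2}$ are total.

The choice $y_i=x_i$ passes these checks. Indeed, for $i\le q-2$ the function $g_i$ is finite at $x_{i+1}>K$, and hence total.

Conversely, the first two checks give a pre-fixed point, so $x_{z_q}\le y_q$. The third then gives $x_{z_0}<\infty$. ∎

## 5 Translation into Nets

Fix a friendly nesting specification $\mathcal T$ and the least solution of its min-equations.

### 5.1 Translation of Friendly Functions

A *branch* of a term is the word read from a leaf to the root. We write $\mathsf s$ for each ":", and $g_j$ for each function $g$ entered through its $j$-th argument.

For a function $f$ and a position $i$, introduce a unary symbol $P=f_i$. Let $c_P=\max_\rho c_{\rho,i}$, where $\rho$ ranges over the rules of $f$. Let $B_P$ consist of the pairs $(c_{\rho,i},w)$ where $w$ is the branch of an occurrence of $\sigma_i$ in $r_\rho$. Consider the least solution of

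$$P(n)=\begin{cases}0&\text{if }n<c_P,\\ \min_{(c,w)\in B_P}w(n-c)&\text{otherwise.}\end{cases} \tag{8}$$

Monotone unary functions distribute over minima. So induction on the Kleene iterates gives

$$f(n_1,\dots,n_k)=\min_i f_i(n_i). \tag{9}$$

**Lemma 5.1.** *Consider a system of the form* (8)*, but with $P(n)=n$ for $n<c_P$. Suppose that for each $(c,w)\in B_P$ we have $c\le c_P$, and $w$ ends in $\mathsf s^{\max(c_P,1)}$. Then the system has a unique solution. One can construct in polynomial time a production grammar in which each $P$ is denoted by a word.*

*Proof.* If $c_P=0$, take one symbol $P^1$ with the words $w'$ such that $(0,w'\mathsf s)\in B_P$. Represent $P$ by $\mathsf sP^1$.

If $c_P\ge1$, take symbols $P^1,\dots,P^{c_P}$ and represent $P$ by $P^1$. For $j<c_P$, the only word of $P^j$ is $P^{j+1}$. The words of $P^{c_P}$ are $\mathsf s^{c_P-c}w'$ for $(c,w'\mathsf s^{c_P})\in B_P$.

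In all words, replace the original symbols by their representations. Unfolding the equations shows that the representations solve the system. Conversely, a solution of the system yields one of the grammar. In the first case put $P^1(0)=0$ and $P^1(n+1)=P(n)$. In the second put $P^j(n)=P(n+j-1)-(j-1)$. Uniqueness now follows from Lemma 4.2. ∎

Call $f_i$ *friendly* if $f$ is. The friendly symbols form a closed subsystem of (8) in which $c_P\le1$ and every branch ends in $\mathsf s$. So Lemma 5.1 applies to them.

### 5.2 Translation of the Remaining Functions

The remaining symbols may consume more than they produce. We rescale their output so that Lemma 5.1 applies, and undo the scaling by one division.

Let $H$ be the number of non-friendly unary symbols. If $H=0$, we put $b=2$ and are done. Otherwise, let $P$ be one of them. By Def. 2.1, an element of $B_P$ is of one of two kinds:

- an *exit* $(c,w)$, where $w$ contains only $\mathsf s$ and friendly symbols;
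- a *link* $(c,\mathsf s^aQ\mathsf s^o)$ to a non-friendly symbol $Q$, with *output* $o$.

Call $P$ *silent* if it starts an infinite path of links with output 0. Then $P=0$, since this holds in every Kleene iterate. Let $k_P\in\overline{\mathbb N}$ be the least total output of a path of links from $P$ to a silent symbol. This is a version of the "glass ceiling" of [5].

For non-silent $P$, let $h(P)<H$ be the greatest length of a path of links with output 0 starting at $P$. Put

$$C=2+\max_P c_P,\qquad b=C(H+1),\qquad \alpha(P)=C\,(H-h(P)).$$

Add a symbol $\mu$ with $\mu(0)=0$ and $\mu(n+1)=b+\mu(n)$, so that $\mu(n)=bn$. For each non-silent $P$ add a symbol $\tilde P$ with $c_{\tilde P}=c_P$, and with $\tilde P(n)=n$ for $n<c_P$. Its set $B_{\tilde P}$ contains

- $(c,\ w\,\mu\,\mathsf s^{\,b-1-\alpha(P)})$ for each exit $(c,w)$ of $P$;
- $(c,\ \mathsf s^a\,\tilde Q\,\mathsf s^{\,bo+\alpha(Q)-\alpha(P)})$ for each link $(c,\mathsf s^aQ\mathsf s^o)$ of $P$ with $Q$ non-silent.

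All final exponents are at least $C-1$. For exits, and for links with $o\ge1$, this follows from $C\le\alpha\le CH$. For links with $o=0$ it follows from $h(Q)<h(P)$. So Lemma 5.1 applies to the friendly symbols, $\mu$ and the symbols $\tilde P$ together.

**Lemma 5.2.** *For non-silent $P$, we have $P(n)=k_P\wedge\lfloor(\tilde P(n)+\alpha(P))/b\rfloor$.*

*Proof.* Fix the friendly and the silent symbols at their values. Then (8) has only one solution for the other symbols, because $P\wedge m$ is determined by induction on $m$ and then on $h(P)$. So it suffices to show that the right-hand sides $P^*$ solve (8). Put $Q^*=0$ for silent $Q$.

If $n<c_P$, then $n+\alpha(P)<b$, so $P^*(n)=0$. Let $n\ge c_P$. An exit contributes $w(n-c)$ to the minimum defining the quotient. A link to a non-silent $Q$ contributes

$$o+\lfloor(\tilde Q(n-c+a)+\alpha(Q))/b\rfloor.$$

Moreover, $k_P$ is the minimum of $o+k_Q$ over all links of $P$, and $k_Q=0$ for silent $Q$. So each link contributes $o+Q^*(n-c+a)$ to $P^*(n)$, as required. ∎

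### 5.3 Translation of Constants

**Proposition 5.3.** *From a friendly nesting specification $\mathcal T$ one can compute, in polynomial time, a net with value $\mathrm{low}(\mathcal T)$.*

*Proof.* By (9), the values of the constants are the least solution of $x_M=\min w(x_{M'})$. The minimum ranges over the branches $w$, with leaf $M'$, of the right-hand sides for $M$.

Take a node for each constant, and a chain of fresh nodes for each such branch. Within a chain:

- keep the letters $\mathsf s$, and replace a friendly letter by its grammar word;
- replace a silent letter by a node with ceiling 0;
- replace any other letter $P$ by the grammar word of $\tilde P$ followed by $\mathsf s^{\alpha(P)}\mathsf{div}$, with ceiling $k_P$ on the result.

All other ceilings are $\infty$. Identity edges, where needed, use a grammar symbol whose only word is empty. Naming intermediate values does not change the least solution. The claim follows from Lemmas 3.1 and 5.2. ∎

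## 6 Deciding Data-Oblivious Productivity

**Theorem 6.1.**

1. *D-o productivity is coNP-complete for friendly nesting specifications, for flat specifications and for pure specifications.*
2. *Productivity is coNP-complete for uniform friendly nesting specifications and for pure specifications.*

*Hardness holds with one data element and a fixed library of five stream functions.*

*Proof.* Membership follows from Props. 5.3 and 4.9, together with $\mathrm{low}=\mathrm{prod}$ for uniform specifications.

For hardness we use $\mathsf{dup}$ and $\mathsf{half}$ from Sec. 1, and

$$\mathsf{tri}(x:\sigma)\to x:x:x:\mathsf{tri}(\sigma),\qquad \mathsf{third}(x:y:z:\sigma)\to x:\mathsf{third}(\sigma),$$

$$\mathsf{meet}(x:\sigma,\,y:\tau)\to x:\mathsf{meet}(\sigma,\tau).$$

Their interpretations are $2n$, $\lfloor n/2\rfloor$, $3n$, $\lfloor n/3\rfloor$ and the minimum. Together with the successor they define

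$$E(n)=\lfloor3n/2\rfloor,\quad I(n)=\lfloor(2n+2)/3\rfloor,\quad r_0(n)=2\lfloor(n+1)/2\rfloor,\quad r_1(n)=2\lfloor n/2\rfloor+1 .$$

The map $E$ is strictly increasing, and $I^i(m)$ is the least $n$ with $E^i(n)\ge m$. The map $r_\beta$ rounds up to parity $\beta$. Hence $t_{i,\beta}=I^i\circ r_\beta\circ E^i$ satisfies $t_{i,\beta}(n)\ge n$, with equality exactly when $E^i(n)\equiv\beta\pmod2$.

Let $n\in\mathbb N$ encode the assignment that gives variable $i\ge0$ the value $E^i(n)\bmod2$. For $j\le i$ we have $E^j(n+2^i)=E^j(n)+3^j2^{i-j}$. So adding $2^i$ flips variable $i$ and preserves the earlier ones, and every finite assignment is encoded. This is the parity vector argument of Terras [15].

Given a 3-CNF formula with $m$ clauses, take the rules $M_0\to M_m$ and

$$M_j\to\mathsf{meet}\bigl(t(M_{j-1}),\ \mathsf{meet}(t'(M_{j-1}),\,t''(M_{j-1}))\bigr)\qquad(1\le j\le m),$$

where $t,t',t''$ are the contexts testing the literals of clause $j$. This specification is pure and of polynomial size. The $j$-th rule denotes a function $F_j$ with $F_j(n)\ge n$, and equality holds exactly when $n$ satisfies clause $j$. The production is the least fixed point of $F_m\circ\dots\circ F_1$. It is finite if and only if the formula is satisfiable. ∎

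## 7 Data-Oblivious Non-Productivity

We now interpret the functions by the least solution of the max-equations. Introduce a variable for each constant and for each stream subterm of its right-hand sides. Every variable $x_z$ is then the maximum of finitely many *options*, each of the form $x_{z'}$, $1+x_{z'}$ or $f(x_{z_1},\dots,x_{z_k})$. By Lemma 3.1, $\mathcal T$ is d-o non-productive if and only if the following holds:

$(\dagger)$ There is a vector $x$ over $\overline{\mathbb N}$, finite at the root, such that every option of every $x_z$ is at most $x_z$.

**Theorem 7.1.** *D-o non-productivity is $\Sigma^0_1$-complete, both for flat and for friendly nesting specifications.*

*Proof. Membership.* By $(\dagger)$, it suffices to compute the truncation $f\wedge m$ for each function $f$ and each $m\in\mathbb N$. We represent it by the minimal elements of the upward closed sets $\{\vec n\in\mathbb N^k:f(\vec n)\ge j\}$ for $j\le m$. By continuity, these also determine its values at infinite arguments.

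For a friendly rule $\rho$, the number $f_\rho(\vec n)\wedge m$ depends only on $\vec n\wedge m$ and is computable. This follows by induction on $m$. Indeed, $\rho$ produces an element, so the rest of its right-hand side matters only up to $m-1$. That rest contains only friendly functions, and $(\vec n-\vec c_\rho)\wedge(m-1)$ is determined by $\vec n\wedge m$.

Fix the contributions of the friendly rules, and perform the truncated Kleene iteration for the remaining rules, which are non-nesting. Each step is effective, because such a rule turns lower bounds on the new arguments into lower bounds on the old ones. By Dickson's lemma the iteration becomes stationary. This is the backward algorithm of [1].

*Hardness.* We reduce from the halting problem for two-counter machines started with empty counters. As in the undecidability proofs for reset nets [4], zero tests become resets, and a conserved quantity detects wrong guesses.

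For each state $q$ take a function $f_q$. An increment of the first counter with next state $q'$ gives

$$f_q(\bullet:\tau,\sigma_1,\sigma_2,\zeta)\to\bullet:f_{q'}(\tau,\bullet:\sigma_1,\sigma_2,\zeta).$$

A test of the first counter, which goes to $q'$ on zero and otherwise decrements and goes to $q''$, gives

$$f_q(\bullet:\tau,\sigma_1,\sigma_2,\zeta)\to\bullet^2:f_{q'}(\tau,\zeta,\sigma_2,\zeta),$$

$$f_q(\bullet:\tau,\bullet:\sigma_1,\sigma_2,\zeta)\to\bullet^3:f_{q''}(\tau,\sigma_1,\sigma_2,\zeta).$$

The second counter is treated symmetrically. Every state, including the halting state, also has the rule $f_q(\tau,\sigma_1,\sigma_2,\zeta)\to g(\sigma_1,\sigma_2)$. With $q_0$ the initial state, we add

$$g(\bullet:\sigma_1,\sigma_2)\to\bullet:g(\sigma_1,\sigma_2),\qquad g(\sigma_1,\bullet:\sigma_2)\to\bullet:g(\sigma_1,\sigma_2),$$

$$\Omega\to\Omega,\qquad M_0\to\bullet:\mathsf{half}(f_{q_0}(M_0,\Omega,\Omega,\Omega)).$$

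To realise these abstract rules, give $g$ and each $f_q$ a data argument in $\{0,1,2\}$ that selects the rule, repeating a rule where there are fewer than three. Use distinct variables for the pebbles on the left, and 0 for all data on the right. The result is orthogonal, exhaustive and flat.

Consider a run from $f_{q_0}(n,0,0,0)$. The fourth argument stays 0. Let $t,c_1,c_2$ be the other arguments, with $t=0$ once $g$ has been entered, and let $o$ be the output so far. The quantity

$$2t+c_1+c_2+o$$

starts at $2n$ and never increases. It decreases exactly when a nonzero counter is reset, or when $g$ is entered with $t>0$. Also $g(c_1,c_2)=c_1+c_2$. Hence $f_{q_0}(n,0,0,0)\le2n$, with equality if and only if the machine performs at least $n$ steps.

So the rule for $M_0$ maps $n$ to $n+1$ if the machine performs $n$ steps, and to at most $n$ otherwise. Its least fixed point is finite if and only if the machine halts. ∎

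The reduction duplicates the variable $\zeta$, and some duplication is unavoidable. Call a flat specification *linear* if no stream variable occurs twice in the right-hand side of a function rule. Remark 3.2 preserves this property.

We use a theorem of Leroux [10], see also [8]: *it is decidable whether a given semilinear set is contained in the reachability set of a given vector addition system.* By the usual encoding of control states, this also holds for vector addition systems with states (VASS).

**Theorem 7.2.** *D-o non-productivity is decidable for linear flat specifications.*

*Proof.* A VASS can simulate the function rules. Its state records the current function and which counter holds which argument. By linearity, no counter has to be copied. A rule first subtracts its consumption. It then adds the elements supplied to the next call, and adds its production to an output counter. If the right-hand side ends in a variable, the corresponding counter may afterwards be moved to the output counter, one unit at a time. The simulation may stop between rules. By induction on the Kleene iterates, $f(\vec n)\ge m$ if and only if some run from $\vec n$ outputs at least $m$. The options $x_{z'}$ and $1+x_{z'}$ are simulated in the same way.

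Fix a set $J$ of variables containing the root. We test $(\dagger)$ for the vectors that are finite exactly on $J$. Add a counter for each $x_z\in J$ and a check counter. The VASS proceeds as follows.

1. It chooses some $x_z\in J$ and one of its options.
2. It generates an arbitrary $x\in\mathbb N^J$. By simultaneous increments it loads the arguments of the option, and puts $x_z+1$ into the check counter. Arguments outside $J$ are loaded arbitrarily.
3. It simulates the option.
4. In a final state it may decrement the check and output counters together. It may also decrement the output and argument counters freely.

The final state is reachable with $x$ in the counters for $J$, and 0 in all other counters, if and only if some option of some $x_z\in J$ exceeds $x_z$. For arguments outside $J$ this uses continuity. So a vector as in $(\dagger)$ exists for $J$ exactly when one of these final configurations is unreachable. They form a semilinear set, so Leroux's theorem decides this. There are finitely many sets $J$. ∎

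## 8 Conclusion and Further Work

For all three formats of [5], d-o productivity is coNP-complete. Thus friendly nesting admits an exact data-oblivious analysis, and it costs no more than the analysis of pure specifications. D-o non-productivity behaves differently. It is NP-complete for pure specifications by Thm. 6.1, decidable for linear flat ones, and undecidable for flat ones.

We have not determined the complexity of the linear case in Thm. 7.2. Our upper bounds do not cover nesting rules that are not friendly, because Sec. 4 relies on the inequality $X(n)\ge n$.
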